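\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tDm}{\widetilde{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\int_0^T\!\frac{d#1}{T}\,}

\title{\textbf{Entanglement Hamiltonians under non-Gaussian dissipation\\
and a proof of the time-dependent GGE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quenches of tight-binding fermions, in any dimension, subject to an
arbitrary finite-range and translation-invariant Lindbladian perturbation of
strength $\gamma$. The jump operators may have any degree, weak interactions are
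allowed, and the initial state need not be Gaussian. We prove that for
$\gamma\to0$, at any fixed $\gamma t>0$, the Entanglement Hamiltonian (EH) of a
finite subsystem of the infinite lattice converges in operator norm to that of a
time-dependent Generalized Gibbs Ensemble (t-GGE). The error is bounded by an
explicit power of $\gamma$, and the occupations obey a nonlinear rate equation.
This follows from a stronger result: on all correlation functions of wave
packets, the perturbation acts as a self-consistent, momentum-dependent gain and
loss. From it we also obtain the EH of a quasiparticle pair under general weak
dissipation.
\end{abstract}

\tableofcontents

\section{Introduction}
After a quantum quench, a finite part of an isolated integrable system is
expected to relax to a Generalized Gibbs Ensemble (GGE)~\cite{rigol}. For free
fermions with clustering initial states this is a
theorem~\cite{LR,HKK,gluza,murthy}. A complete record of the relaxation of a
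subsystem $A$ is provided by its entanglement Hamiltonian (EH),
\begin{equation}
K_A(t)=-\log\rho_A(t),
\end{equation}
where $\rho_A$ is the reduced density matrix. At the ballistic scale, $K_A$ can be
constructed from an operator version~\cite{RRC} of the quasiparticle
picture~\cite{CC}.

A weak coupling $\gamma$ to an environment makes the conserved charges drift.
Lange, Lenar\v{c}i\v{c} and Rosch proposed that the system then stays close to a
GGE whose parameters depend on $\tau=\gamma t$~\cite{LLR}. This time-dependent GGE
(t-GGE) has become a standard tool for atom losses, reaction-diffusion models and
open spin chains~\cite{BDD,rossini,perfetto,marche}.

When the jump operators are linear in the fermions, Gaussian states remain
Gaussian and the dynamics can be solved. The quasiparticle picture for this class
was developed in Refs.~\cite{AC,CA} and is reviewed in Ref.~\cite{alba}. Our
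starting point is the work of Travaglino, Rottoli and Calabrese~\cite{TRC} on
uniform gain and loss in a chain. Using a coarse-graining approximation, they
obtained the EH of each quasiparticle pair and found that $K_A$ takes the t-GGE
form at long times. Their derivation needs Wick's theorem at all times, and a
dissipator that keeps its form in terms of fluid-cell modes. They left open what
survives for more general dissipation or with interactions.

In that general setting the equations for the correlation functions do not close.
The t-GGE is supported by numerical simulations~\cite{LLR,rossini,lumia} and by
Keldysh diagrammatics~\cite{gerbino}, but to our knowledge it has not been proved.
As stressed in Ref.~\cite{lumia}, the usual appeal to a separation of time scales
is insufficient, because relaxation to the GGE is only algebraic. Showing that a
state stays nearly Gaussian is also the central difficulty for closed, weakly
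interacting fermions~\cite{ESY}. There, recent work reaches the longer kinetic
time scale, for equilibrium time correlations in dimension
$d\ge4$~\cite{MNST}.

In this work we prove the t-GGE for every finite-range, translation-invariant
perturbation of the tight-binding model on $\Z^d$. If the perturbation has degree
$\nu$ in the fermions, the errors at fixed $\tau>0$ are at most of order
\begin{equation}\label{eq:kappa}
\gamma^{\kappa},\qquad \kappa=\frac{1}{3d(\nu-1)+8}.
\end{equation}
Theorem~\ref{th:main} shows that the perturbation acts on wave packets as a
self-consistent gain and loss. Theorem~\ref{th:gge} deduces the t-GGE and the norm
convergence of $K_A$ for every finite $A$. Theorem~\ref{th:pair} extends the pair
EH of Ref.~\cite{TRC} to general dissipation. Subsystems whose size grows
proportionally to $t$ are not treated.

The proof borrows three known ideas: the time averaging of weak-coupling
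theory~\cite{davies}, the velocity averaging of kinetic theory~\cite{GLPS}, and a
Gronwall bound on fluctuations, as used for mean-field open systems~\cite{CL}. The
new step is Lemma~\ref{lem:av}. It bounds the non-Gaussian part of the
time-averaged dissipator, in \emph{any} translation-invariant state, by the
fluctuations of fluid-cell averages of bounded degree. This closes the hierarchy.

Section~\ref{sec:setup} defines the model and section~\ref{sec:unitary} recalls
the unitary case. In section~\ref{sec:cg} we coarse grain the dissipator, and in
section~\ref{sec:prop} we control the error over long times. The EH and the t-GGE
are obtained in section~\ref{sec:EH}. Examples and conclusions follow in
sections~\ref{sec:ex} and~\ref{sec:concl}. Two appendices contain the technical
proofs.

\section{Setup}\label{sec:setup}
We consider spinless fermions on $\Z^d$, $d\ge1$, with Hamiltonian and dispersion
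\begin{equation}
H=-\frac12\sum_{\langle x,y\rangle}\big(c_x^\dagger c_y+c_y^\dagger c_x\big),
\qquad \varepsilon(k)=-\sum_{i=1}^d\cos k_i .
\end{equation}
We write $\alpha_tX=e^{iHt}Xe^{-iHt}$ for the free evolution and $\theta_x$ for the
lattice translations. We also set $\int_k=\int_{[-\pi,\pi]^d}d^dk/(2\pi)^d$ and
$\bpi=(\pi,\dots,\pi)$. Observables are even in the fermions, and evolve with the
generator $\mathcal L=i[H,\cdot\,]+\gamma\D$, where $0<\gamma\le1$ and
\begin{equation}\label{eq:D}
\D X=\sum_x\Big(i[V_x,X]+\sum_a\big(L_{a,x}^\dagger XL_{a,x}
-\tfrac12\{L_{a,x}^\dagger L_{a,x},X\}\big)\Big).
\end{equation}
Here $V_x=\theta_xV$ and $L_{a,x}=\theta_xL_a$. The interaction $V=V^\dagger$ is an
even polynomial in finitely many fermion operators. Each of the finitely many jump
operators $L_a$ is a polynomial, either even or odd. We fix an even $\nu\ge2$ with
$\deg V\le\nu$ and $2\deg L_a\le\nu$. No $U(1)$ symmetry is assumed. The
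infinite-volume evolution $\Phi_t=e^{t\mathcal L}$ is constructed in
appendix~\ref{app:norm}. The state at time $t$ is $\omega_t=\omega_0\circ\Phi_t$,
and all states vanish on odd operators.

Let $\psi_{x,+}=c_x^\dagger$ and $\psi_{x,-}=c_x$. We use the following
terminology.
\begin{itemize}
\item A \emph{monomial} is a product of site operators $\psi_{x,s}$ at arbitrary
positions.
\item A \emph{packet} of sign $s$ is an operator
$\psi_s(f)=\sum_xf(x)\psi_{x,s}$ with $f\in\ell^1$ and $\sup_k|\hat f(k)|\le1$,
where $\hat f(k)=\sum_xe^{-ikx}f(x)$. Its norm is $\|f\|_2\le1$.
\item A \emph{word} is a product $W=\phi_1\cdots\phi_q$ of an even number of
packets.
\item A \emph{bounded combination} is a linear combination whose coefficients have
absolute sum at most $C$.
\end{itemize}
Constants $C$, including those in $O(\cdot)$, may depend on $d,V,L_a,\omega_0$ and
on the degrees of the operators involved. They do not depend on $\gamma$, on times,
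or on the positions and shapes of the packets.

The cumulants $\omega^{\rm c}$ of a state are defined by
\begin{equation}\label{eq:cum}
\omega(\phi_1\cdots\phi_q)=\sum_{\Pi}\sgn(\Pi)\prod_{I\in\Pi}\omega^{\rm c}(\phi_I).
\end{equation}
The sum is over partitions of $\{1,\dots,q\}$ into sets of even size, and $\phi_I$
lists the $\phi_i$, $i\in I$, in increasing order. We make three assumptions on the
initial state.
\begin{enumerate}
\item[(I1)] It is invariant under translations in $(N\Z)^d$, for some even $N$.
\item[(I2)] For each $m$,
$\sum_{x_2,\dots,x_m}|\omega_0^{\rm c}(\psi_{x_1,s_1},\dots,\psi_{x_m,s_m})|<\infty$.
\item[(I3)] For each $y$,
$\sum_{x\in\{1,\dots,N\}^d}e^{i\bpi x}\,\omega_0(c_xc_{x+y})=0$.
\end{enumerate}
Condition (I3) is automatic if $\omega_0$ is number conserving or translation
invariant. It is needed already at $\gamma=0$, since the staggered pair operators
commute with $H$. The class includes the N\'eel and dimer states, homogeneous
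squeezed states with summable correlations, and periodic products of arbitrary
number-conserving cell states.

For a continuous occupation function $0\le n(k)\le1$, the GGE $\sigma_n$ is the
number-conserving Gaussian state with
\begin{equation}
\sigma_n(c_x^\dagger c_y)=\int_ke^{ik(y-x)}n(k).
\end{equation}
Let $\bar\omega_0$ be the average of the $N^d$ translates of $\omega_0$. The initial
occupation $n_0$ is defined by
$\sigma_{n_0}(c_x^\dagger c_y)=\bar\omega_0(c_x^\dagger c_y)$, and we write
$\sigma_0=\sigma_{n_0}$.

\section{Review of the unitary dynamics}\label{sec:unitary}
The free evolution maps packets to packets:
$\alpha_t\psi_s(f)=\psi_s(G_{st}*f)$, with $\hat G_t=e^{it\varepsilon}$. The
propagator is even in $x$, and $|G_t(x)|=\prod_i|J_{x_i}(t)|$. We use the Bessel
bounds $|J_m(t)|\le|t|^{-1/3}$ for all integers $m$~\cite{landau} and
$|J_0(t)|\le|t|^{-1/2}$. We have
\begin{equation}\label{eq:G}
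\|G_t\|_2=1,\qquad\|G_t\|_\infty\le|t|^{-1/3},\qquad\|G_t\|_1\le C(1+|t|)^{d/2}.
\end{equation}
The last bound follows from $\sum_mm^2J_m(t)^2=t^2/2$ and the Cauchy--Schwarz
inequality with weight $m^2+(1+|t|)^2$. We also need
\begin{equation}\label{eq:bessel}
\Big|\int_ke^{ikx+it[\varepsilon(k)-\varepsilon(k-p)]}\Big|
=\prod_i\big|J_{x_i}\big(2t\sin\tfrac{p_i}2\big)\big|,
\qquad \varepsilon(k-\bpi)=-\varepsilon(k).
\end{equation}
The next statement is a form of the known relaxation to the
GGE~\cite{LR,gluza,murthy}. We include the proof because we need uniformity in the
positions.

\begin{lemma}\label{lem:unitary}
For site operators $\psi_i=\psi_{x_i,s_i}$ and $t\ge1$,
\[
|(\omega_0^{\rm c}-\sigma_0^{\rm c})(\alpha_t\psi_1,\dots,\alpha_t\psi_m)|\le Ct^{-1/3}.
\]
Hence $|\omega_0(\alpha_tM)-\sigma_0(M)|\le Ct^{-1/3}$ for monomials $M$, and the
same holds for $\bar\omega_0$.
\end{lemma}
\begin{proof}
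For $m\ge4$ we have $\sigma_0^{\rm c}=0$. By (I1) and (I2), $|\omega_0^{\rm c}|$ is
bounded by a summable function of the relative positions. The remaining sum of $m$
propagators over one position is at most $\|G_t\|_\infty^{m-2}$.

For $m=2$ write
$\omega_0(\psi_{x,s_1}\psi_{x+y,s_2})=\sum_pe^{ipx}F_p(y)$, where $p$ takes $N^d$
values and $F_p\in\ell^1$. The evolved correlator is
\[
\sum_{p,y}F_p(y)\sum_xe^{ipx}G_{s_1t}(x-x_1)G_{s_2t}(x+y-x_2).
\]
By Parseval's identity and \eqref{eq:bessel}, the inner sum is $O(t^{-1/3})$ except
in two cases. The term $s_1=-s_2$, $p=0$ gives $\sigma_0$. The term $s_1=s_2$,
$p=\bpi$ vanishes by (I3). The statement on monomials follows from \eqref{eq:cum}.
\end{proof}

\section{Coarse graining of a non-Gaussian dissipator}\label{sec:cg}
We coarse grain over time windows of length $T$ and cubic cells of even side
$\Delta$, with
\begin{equation}
\zeta=\gamma^\kappa,\qquad T=\zeta^{-6},\qquad
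T^{1/3}\le\Delta\le3T^{1/3},\qquad h=\gamma T .
\end{equation}
Thus $h$ is the length of a window in rescaled time. The exponent
\eqref{eq:kappa} is chosen so that
\begin{equation}\label{eq:scales}
h\le hT^{d(\nu-1)/2}=T^{-1/3}=\zeta^2,\qquad
\Delta^{-d}\le\zeta^2,\qquad(\Delta/T)^{1/2}\le C\zeta^2 .
\end{equation}

\subsection{Expansion in contractions}
Write $\D X=\sum_x\sum_{(P,Q)}P_xXQ_x$, with $P_x=\theta_xP$ and $Q_x=\theta_xQ$. The
finitely many pairs $(P,Q)$ are multiples of monomials, of equal parity
$|P|=|Q|$ and total degree at most $\nu$, and $\sum_{(P,Q)}PQ=0$. Let
$[X,Y\}=XY-(-1)^{|X||Y|}YX$ be the graded commutator.

We move $P_x$ to the right through a word $W=\phi_1\cdots\phi_q$. Each packet is
either passed or absorbed in a graded commutator. The terms without commutators
cancel, and we obtain
\begin{equation}\label{eq:exp}
\D W=\sum_{\emptyset\ne I\subset\{1,\dots,q\}}\sgn(I)\,W_{\setminus I}\,D_{|I|}(\phi_I).
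\end{equation}
Here $W_{\setminus I}$ is $W$ with the factors in $I$ deleted, $\sgn(I)$ is the sign
of the permutation moving them to the right end, and
\begin{equation}
D_m(\phi_1,\dots,\phi_m)=\sum_x\sum_{(P,Q)}(-1)^{m|P|}
[\cdots[P_x,\phi_1\},\dots,\phi_m\}\,Q_x .
\end{equation}
In particular $D_1\phi$ is given by \eqref{eq:D} with an extra sign $(-1)^{|L_a|}$
in front of $L_{a,x}^\dagger\phi L_{a,x}$, so $D_1$ commutes with the adjoint. By
translation invariance,
\begin{equation}\label{eq:D12}
D_1\psi_s(f)=\sum_xf(x)\,\theta_xB^s,\qquad
D_2\big(\psi_s(f),\psi_{s'}(g)\big)=\sum_{x,y}f(x)g(x+y)\,\theta_xE_y^{ss'} .
\end{equation}
The $B^s$ are odd polynomials and the finitely many nonzero $E_y^{ss'}$ are even
polynomials, all of degree less than $\nu$.

At the times of interest a packet has spread over a distance of order $1/\gamma$.
Anticommutation makes the following bounds independent of this spreading.

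\begin{lemma}\label{lem:norm}
(a) For an odd monomial $M$ and $w\in\ell^1$,
$\|\sum_xw(x)\theta_xM\|\le C\|w\|_2$.

(b) For a word $W$, $\|\D W\|\le C$ and
$\|\D\alpha_r\D W\|\le C(1+|r|)^{d(\nu-1)/2}$.
\end{lemma}
The proof is in appendix~\ref{app:norm}. Duhamel's formula
$\Phi_t=\alpha_t+\gamma\int_0^t\Phi_r\D\alpha_{t-r}\,dr$ now gives
\begin{equation}\label{eq:dyson1}
\|\Phi_tW-\alpha_tW\|\le C\gamma t .
\end{equation}
Iterating it once leaves a remainder of norm at most $Ch^2T^{d(\nu-1)/2}$ at $t=T$.
By \eqref{eq:scales},
\begin{equation}\label{eq:dyson2}
\Phi_T\alpha_{-T}W=W+h\,\D_TW+O(h\zeta^2),\qquad
\D_T=\av{r}\alpha_r\D\alpha_{-r}.
\end{equation}

\subsection{Effective gain and loss}
For an odd polynomial $B$ set $\partial_{y,s}B=\{\psi_{y,s}^\dagger,B\}$. On a
monomial this deletes a factor $\psi_{y,s}$, with sign $(-1)^{i-1}$ if the factor is
in position $i$. Given an occupation $n$, we define $\tD_n$ by replacing $D_m$ in
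\eqref{eq:exp} with
\begin{equation}\label{eq:tilde}
\begin{aligned}
\tDm_1\psi_s(f)&=\sum_{x,y}f(x)\,\sigma_n(\partial_{y,s}B^s)\,\psi_{x+y,s},\\
\tDm_2\big(\psi_s(f),\psi_{s'}(g)\big)&=\delta_{s,-s'}\,
\sigma_n\big(D_2(\psi_s(f),\psi_{s'}(g))\big),
\end{aligned}
\end{equation}
and $\tDm_m=0$ for $m\ge3$. The map $\tDm_1$ commutes with the adjoint. On
$\psi_+(f)$ it multiplies $\hat f$ by the trigonometric polynomial
\begin{equation}\label{eq:lambda}
\lambda_n(k)=\sum_ye^{-iky}\,\sigma_n\big(\{c_y,D_1c_0^\dagger\}\big).
\end{equation}
We record three properties.
\begin{enumerate}
\item[(P1)] The $\tDm_m$ commute with $\alpha_t$. Indeed, $\tDm_1$ is a convolution,
and $\sum_xf(x)g(x+y)$ is conserved for packets of opposite signs.
\item[(P2)] For $\phi,\phi'$ of opposite signs, Wick's theorem gives
$\sigma_n(\phi'D_1\phi)=\sigma_n(\phi'\tDm_1\phi)$, and likewise in the reverse
order. Hence $\sigma_n(\tD_n(\phi\phi'))=\sigma_n(\D(\phi\phi'))$. For equal signs,
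$\sigma_n(\tD_n(\phi\phi'))=0$.
\item[(P3)] Moving $\tDm_1\phi_i$ back to position $i$ gives
\begin{equation}\label{eq:inplace}
\tD_nW=\sum_i\phi_1\cdots(\tDm_1\phi_i)\cdots\phi_q
+\sum_{|I|=2}\sgn(I)\,W_{\setminus I}\,\mathcal N(\phi_I),
\end{equation}
where $\mathcal N(\phi,\phi')=\tDm_2(\phi,\phi')-\{\tDm_1\phi,\phi'\}$ is a number.
This is a combination of at most $C$ words of length at most $q$. These words do
not depend on $n$, and they are monomials if $W$ is. Their coefficients are
uniformly bounded and Lipschitz in $n$, in the supremum norm.
\end{enumerate}

We now introduce the nonnegative loss and gain rates
\begin{equation}\label{eq:rates}
\begin{aligned}
\Gamma^L_n(k)&=\sum_a\sigma_n(R_{a,k}^\dagger R_{a,k}),&
R_{a,k}&=\sum_ye^{iky}[c_y^\dagger,L_a\},\\
\Gamma^G_n(k)&=\sum_a\sigma_n(S_{a,k}^\dagger S_{a,k}),&
S_{a,k}&=\sum_ye^{-iky}[c_y,L_a\}.
\end{aligned}
\end{equation}
Expanding both sides shows that, for any packet,
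\begin{equation}\label{eq:leibniz}
\D(\phi^\dagger\phi)=(D_1\phi)^\dagger\phi+\phi^\dagger D_1\phi
+\sum_{a,x}[\phi,L_{a,x}\}^\dagger[\phi,L_{a,x}\}.
\end{equation}
We apply this to $\phi=\psi_+(f)$ and to its adjoint. By (P2) and Parseval's
identity,
\begin{equation}
\begin{aligned}
\sigma_n(\D(\phi^\dagger\phi))&=\int_k|\hat f|^2
\big[2(1-n)\operatorname{Re}\lambda_n+\Gamma_n^L\big],\\
\sigma_n(\D(\phi\phi^\dagger))&=\int_k|\hat f|^2
\big[2n\operatorname{Re}\lambda_n+\Gamma_n^G\big].
\end{aligned}
\end{equation}
The two lines add up to zero for every $f$, because $\{\phi,\phi^\dagger\}$ is a
number. Therefore
\begin{equation}\label{eq:relambda}
2\operatorname{Re}\lambda_n=-\Gamma_n^G-\Gamma_n^L .
\end{equation}
Write $\sigma_\tau=\sigma_{n_\tau}$. The t-GGE prescription of Ref.~\cite{LLR}, which
is $\partial_\tau\sigma_\tau(c_x^\dagger c_y)=\sigma_\tau(\D(c_x^\dagger c_y))$, is
thus equivalent to
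\begin{equation}\label{eq:kinetic}
\partial_\tau n_\tau(k)=\Gamma^G_{n_\tau}(k)\,[1-n_\tau(k)]
-\Gamma^L_{n_\tau}(k)\,n_\tau(k).
\end{equation}
This equation has a unique global solution starting from $n_0$, with values in
$[0,1]$. To see this, evaluate the rates on a trial path with values in $[0,1]$.
They are nonnegative, so the solution of the resulting linear equation stays in
$[0,1]$. They are also bounded and Lipschitz in $n$, so this map is a contraction on
a time interval of fixed length, and we can iterate.

To keep track of correlations beyond the GGE, define
\begin{equation}\label{eq:z}
z_\tau(k)=\exp\int_0^\tau\lambda_{n_{\tau'}}(k)\,d\tau' .
\end{equation}
Let $Z_\tau$ multiply $\hat f$ by $z_\tau$ in $\psi_+(f)$, and let it commute with the
adjoint. Its kernel has $\ell^1$ norm at most $e^{C\tau}$, and $|z_\tau|\le1$ by
\eqref{eq:relambda}. So $Z_\tau$ maps packets to packets. We define the
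\emph{dressed correlations} $\mu_\tau(W)$ through \eqref{eq:cum}, with cumulants
\begin{equation}\label{eq:mu}
\mu_\tau^{\rm c}(\phi_1,\dots,\phi_m)=\sigma_\tau^{\rm c}(\phi_1,\dots,\phi_m)
+(\omega_0^{\rm c}-\sigma_0^{\rm c})(Z_\tau\phi_1,\dots,Z_\tau\phi_m).
\end{equation}
Then $\mu_0=\omega_0$. Also $|\mu_\tau(W)|\le C$, since the cumulants of a state are
polynomials in its moments.

By (P2) and \eqref{eq:kinetic}, the cumulants of $\sigma_\tau$ obey
\[
\partial_\tau\sigma_\tau^{\rm c}(\phi_1,\dots,\phi_m)
=\sum_i\sigma_\tau^{\rm c}(\phi_1,\dots,\tDm_1\phi_i,\dots,\phi_m)
+\delta_{m,2}\,\mathcal N(\phi_1,\phi_2).
\]
Since $\partial_\tau Z_\tau=Z_\tau\tDm_1$, so do those of $\mu_\tau$. Differentiating
\eqref{eq:cum} and comparing with \eqref{eq:inplace} gives
$\partial_\tau\mu_\tau(W)=\mu_\tau(\tD_{n_\tau}W)$. By (P3) this derivative is bounded
and Lipschitz in $\tau$. Hence
\begin{equation}\label{eq:taylor}
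\mu_{\tau+h}(W)=\mu_\tau(W)+h\,\mu_\tau(\tD_{n_\tau}W)+O(h^2),
\end{equation}
and the same holds with $\sigma$ in place of $\mu$.

\subsection{Averaging over a fluid cell}
It remains to compare $\D_T$ with $\tD_n$. For $p\in\{0,\bpi\}$ and
$\Lambda=\{0,\dots,\Delta-1\}^d$, define the cell average
\begin{equation}
\mathcal A_pX=\Delta^{-d}\sum_{y\in\Lambda}e^{ipy}\,\theta_yX .
\end{equation}
Since $\Delta$ is even, $\mathcal A_{\bpi}1=0$. Let
$\|X\|_\omega=\omega(X^\dagger X)^{1/2}$, and note that
$\|XY\|_\omega\le\|X\|\,\|Y\|_\omega$. We measure how far the cell averages in a state
$\omega$ are from their GGE values by
\begin{equation}\label{eq:eta}
\eta(\omega,n)=\sup_{u\ge0}\ \sup_{p\in\{0,\bpi\}}\ \sup_M\,
\big\|\alpha_u\mathcal A_p\big(M-\sigma_n(M)\big)\big\|_\omega ,
\end{equation}
where $M$ ranges over even monomials of degree at most $\nu$.

\begin{lemma}\label{lem:av}
For every translation-invariant state $\omega$, occupation $n$ and word $W$,
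\begin{equation}
\|\D_TW-\tD_nW\|_\omega\le C\,\big[\eta(\omega,n)+\zeta\big],
\end{equation}
with $C$ independent of $\omega$ and $n$.
\end{lemma}
The proof is in appendix~\ref{app:av}. Physically, a packet sees the other fermions
as a fluctuating potential. A Fourier component of this potential resonates with
only a small set of momenta, unless its wave vector is close to $0$ (or to $\bpi$,
for pair terms). Those exceptional components are the ones measured by $\eta$. No
Gaussianity, clustering or stationarity of $\omega$ is required.

\section{Evolution on the dissipative time scale}\label{sec:prop}
\subsection{Fluctuations of the fluid cells}
Lemma~\ref{lem:av} is linear in $\eta$, and $\eta$ involves only monomials of bounded
degree. These two facts give a closed inequality for $\eta$. Let
$\bar\omega_t=\bar\omega_0\circ\Phi_t$, which is translation invariant, and set
$\eta_j=\eta(\bar\omega_{jT},n_{jh})$.

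\begin{lemma}\label{lem:eta}
For all integers $j\ge1$, $\eta_j\le Ce^{Cjh}\zeta$.
\end{lemma}
\begin{proof}
\emph{The first window.} Let $X=\mathcal A_p(M-\sigma_0(M))$. By Wick's theorem and the
summability of the two-point function of $\sigma_0$, the covariance of $M^\dagger$ and
$\theta_yM$ is summable in $y$, uniformly in $M$. Thus
$\sigma_0(X^\dagger X)\le C\Delta^{-d}$. Since $X^\dagger X$ is a bounded combination of
monomials, \eqref{eq:dyson1} and Lemma~\ref{lem:unitary} give, for $u\ge0$,
\[
\bar\omega_T\big(\alpha_u(X^\dagger X)\big)\le C(h+T^{-1/3}+\Delta^{-d})\le C\zeta^2 .
\]
As $\sigma_h(M)-\sigma_0(M)=O(h)$, we obtain $\eta_1\le C\zeta$.

\emph{The noise.} For even $Y$, the analogue of \eqref{eq:leibniz} is
\begin{equation}\label{eq:noise}
\D(Y^\dagger Y)=(\D Y)^\dagger Y+Y^\dagger\D Y
+\sum_{a,x}[Y,L_{a,x}]^\dagger[Y,L_{a,x}].
\end{equation}
Take $Y=\alpha_u\mathcal A_pM$ plus a constant, with $u$ real and
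$\alpha_uM=\prod_i\psi_{s_i}(f_i)$. Then
\[
[\psi_{x,s},Y]=\Delta^{-d}\sum_i\pm\,\delta_{s,-s_i}
\sum_{y\in\Lambda}e^{ipy}f_i(x-y)\,\alpha_u\theta_yM_{\setminus\{i\}} .
\]
The monomials $M_{\setminus\{i\}}$ are odd, so Lemma~\ref{lem:norm}(a) yields
\[
\sum_{x,s}\|[\psi_{x,s},Y]\|^2\le
C\Delta^{-2d}\sum_{i,x}\sum_{y\in\Lambda}|f_i(x-y)|^2\le C\Delta^{-d}.
\]
By the Leibniz rule, $\|[Y,L_{a,x}]\|$ is at most $C$ times the sum of these
commutator norms over the support of $L_{a,x}$. The last term of \eqref{eq:noise} is
therefore $O(\zeta^2)$.

\emph{The later windows.} Write $\omega=\bar\omega_{jT}$ and $\tau=jh$. For $u\ge0$ let
$Y=\alpha_{u+T}\mathcal A_p(M-\sigma_{\tau+h}(M))$. The operator $Y^\dagger Y$ is a
bounded combination of words. We apply \eqref{eq:dyson2} to it, and then
\eqref{eq:noise} to each $\alpha_{-r}Y$:
\begin{align*}
\|\alpha_{-T}Y\|^2_{\bar\omega_{(j+1)T}}
&=\|Y\|_\omega^2+2h\operatorname{Re}\omega(Y^\dagger\D_TY)+O(h\zeta^2)\\
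&\le\|Y+h\D_TY\|_\omega^2+Ch\zeta^2 .
\end{align*}
Set $M'=\tD_{n_\tau}M$. By (P1) and \eqref{eq:taylor} for $\sigma$,
\begin{align*}
Y+h\D_TY={}&\alpha_{u+T}\mathcal A_p\big(M-\sigma_\tau(M)\big)
+h\,\alpha_{u+T}\mathcal A_p\big(M'-\sigma_\tau(M')\big)\\
&+h\,\mathcal A_p(\D_T-\tD_{n_\tau})\alpha_{u+T}M+O(h^2).
\end{align*}
In the norm $\|\cdot\|_\omega$, the first term is at most $\eta_j$. The second is at
most $Ch\eta_j$ by (P3). The third is at most $Ch(\eta_j+\zeta)$ by
Lemma~\ref{lem:av} and translation invariance. Taking the supremum over $u,p,M$ gives
\begin{equation}
\eta_{j+1}^2\le\big[(1+Ch)\eta_j+Ch\zeta\big]^2+Ch\zeta^2
\le(1+C'h)\,\eta_j^2+C'h\zeta^2 .
\end{equation}
Iteration from $j=1$ proves the lemma.
\end{proof}

\subsection{Correlations of wave packets}
We can now compare the exact state with the dressed correlations \eqref{eq:mu}.

\begin{theorem}\label{th:main}
Let $\D$ be as in \eqref{eq:D} and let $\omega_0$ satisfy (I1)--(I3). For each $q$
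there is a constant $C$ such that, for all words $W$ of length at most $q$, all
$0<\gamma\le1$ and all $t\ge0$,
\begin{equation}
\big|\omega_t(W)-\mu_{\gamma t}(\alpha_tW)\big|\le Ce^{C\gamma t}\,\gamma^\kappa .
\end{equation}
\end{theorem}
\begin{proof}
We have $\omega_0\le N^d\bar\omega_0$, and $\Phi_t$ is positive. Hence
$|\omega_t(X)|\le N^{d/2}\|X\|_{\bar\omega_t}$ for every even $X$. Define
\[
e_j=\sup_W|\omega_{jT}(\alpha_{-jT}W)-\mu_{jh}(W)|,
\]
with the supremum over words of length at most $q$. Equation \eqref{eq:dyson2},
Lemma~\ref{lem:av} for the state $\bar\omega_{jT}$, and (P1) give
\[
\omega_{(j+1)T}(\alpha_{-(j+1)T}W)
=\omega_{jT}\big(\alpha_{-jT}(W+h\tD_{n_{jh}}W)\big)+O\big(h(\eta_j+\zeta)\big).
\]
Subtracting \eqref{eq:taylor} and using (P3), we find
$e_{j+1}\le(1+Ch)e_j+Ch(\eta_j+\zeta)$. Now $e_0=0$ and $h\eta_0\le2h\le2\zeta$, so
Lemma~\ref{lem:eta} yields $e_j\le Ce^{Cjh}\zeta$.

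Within a window, $\omega_t(\alpha_{-t}W)$ changes by $O(h)$ by \eqref{eq:dyson1}, and
so does $\mu_{\gamma t}(W)$. The bound thus holds at all times. Replacing $W$ by
$\alpha_tW$ completes the proof.
\end{proof}

\section{Entanglement Hamiltonian}\label{sec:EH}
\subsection{Finite subsystems and the time-dependent GGE}
For local observables the second term of \eqref{eq:mu} disperses, and only the t-GGE
is left. Let $C_A(\tau)$ be the matrix $\sigma_\tau(c_x^\dagger c_y)$ with $x,y\in A$.
When $0<C_A<1$, Peschel's formula~\cite{peschel} gives the EH of $\sigma_\tau$ as
\begin{equation}\label{eq:KGGE}
K_A^{\rm GGE}(\tau)=\sum_{x,y\in A}
\Big[\log\frac{1-C_A(\tau)}{C_A(\tau)}\Big]_{yx}c_x^\dagger c_y
-\log\det\big(1-C_A(\tau)\big).
\end{equation}

\begin{theorem}\label{th:gge}
Under the assumptions of Theorem~\ref{th:main}, let $n_\tau$ solve
\eqref{eq:kinetic}.

(a) For all monomials $M$ of degree at most $q$ and all $t\ge1$,
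\begin{equation}
|\omega_t(M)-\sigma_{\gamma t}(M)|\le Ce^{C\gamma t}\big(\gamma^\kappa+t^{-1/3}\big).
\end{equation}

(b) Suppose that $n_0$ is neither identically $0$ nor identically $1$. Fix a finite
$A\subset\Z^d$ and $0<\tau_1<\tau_2$. There are $\gamma_0>0$ and $C'$, depending on
these data, such that for $\gamma\le\gamma_0$ and $\tau\in[\tau_1,\tau_2]$ the matrix
$\rho_A(\tau/\gamma)$ is invertible and
\begin{equation}
\big\|K_A(\tau/\gamma)-K_A^{\rm GGE}(\tau)\big\|\le C'\gamma^\kappa .
\end{equation}
\end{theorem}
\begin{proof}
(a) The map $Z_\tau$ commutes with $\alpha_t$, and its kernel has $\ell^1$ norm at most
$e^{C\tau}$. By Lemma~\ref{lem:unitary}, the second term of \eqref{eq:mu} is
$O(e^{C\tau}t^{-1/3})$ on site operators evolved for a time $t$. Since $\sigma_\tau$
is invariant under $\alpha_t$, \eqref{eq:cum} gives
$\mu_\tau(\alpha_tM)=\sigma_\tau(M)+O(e^{C\tau}t^{-1/3})$. Now apply
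Theorem~\ref{th:main}.

(b) Finitely many monomials span the operators on $A$. By (a), $\rho_A(\tau/\gamma)$
differs in norm by at most a constant times $\gamma^\kappa$ from the reduced density
matrix of $\sigma_\tau$.

Equation \eqref{eq:kinetic} implies $n_\tau\ge e^{-C\tau}n_0$ and
$1-n_\tau\ge e^{-C\tau}(1-n_0)$. A nonzero trigonometric polynomial $\hat v$ vanishes
only on a null set, so $\int_kn_0|\hat v|^2$ and $\int_k(1-n_0)|\hat v|^2$ are both
positive. Hence the spectrum of $C_A(\tau)$ stays away from $0$ and $1$ for
$\tau\le\tau_2$. For small $\gamma$, both density matrices are then bounded below by
some $\delta>0$ independent of $\gamma$ and $\tau$. On such matrices the formula
$\log\rho=\int_0^\infty[(1+u)^{-1}-(\rho+u)^{-1}]\,du$ gives
$\|\log\rho-\log\rho'\|\le\|\rho-\rho'\|/\delta$.
\end{proof}

All non-quadratic terms of the EH therefore vanish in the limit. By (a), the
convergence of correlation functions persists up to times
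$t=c\,\gamma^{-1}\log(1/\gamma)$, for small enough $c>0$ depending on $q$.

We can afterwards let $A$ increase to $\Z^d$. The matrix $C_A$, extended by $1/2$
outside $A$, converges strongly to the full correlation matrix. If $0<n_\tau<1$, the
hopping amplitudes in \eqref{eq:KGGE} thus converge to those of
\begin{equation}\label{eq:bulk}
\int_k\log\frac{1-n_\tau(k)}{n_\tau(k)}\;c_k^\dagger c_k .
\end{equation}
This is the form found in Ref.~\cite{TRC} for uniform gain and loss. It now holds for
every perturbation \eqref{eq:D}, with $n_\tau$ given by the nonlinear equation
\eqref{eq:kinetic}.

\subsection{The contribution of a quasiparticle pair}
Theorem~\ref{th:main} also controls correlations between packets at distances of
order $1/\gamma$, which the t-GGE misses. Take $d=1$ and a Gaussian,
number-conserving initial state with two-site shift invariance and summable
correlations,
\begin{equation}\label{eq:twosite}
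\omega_0(c_x^\dagger c_y)=\int_ke^{ik(y-x)}\big[n_0(k)+(-1)^y\chi(k)\big].
\end{equation}
The function $\chi$ is the coherence between the momenta $k$ and $k-\pi$. Following
Refs.~\cite{RRC,TRC}, consider the two modes of a cell of even length $\ell$,
\begin{equation}
b_+^\dagger=\frac1{\sqrt\ell}\sum_{x=0}^{\ell-1}e^{ikx}c_x^\dagger,\qquad
b_-^\dagger=\frac1{\sqrt\ell}\sum_{x=0}^{\ell-1}e^{i(k-\pi)x}c_x^\dagger .
\end{equation}
At time $t$ the pair occupies the orthogonal modes $\alpha_{-t}b_\pm$, which move in
opposite directions. Let $\rho_{k,\ell}(t)$ be the restriction of $\omega_t$ to these
two modes.

\begin{theorem}\label{th:pair}
For every perturbation \eqref{eq:D} and every $\tau\ge0$, the limit
$\lim_{\ell\to\infty}\lim_{\gamma\to0}\rho_{k,\ell}(\tau/\gamma)$ exists. It is the
number-conserving Gaussian state with correlation matrix
\begin{equation}\label{eq:Cpair}
C_k(\tau)=\begin{pmatrix}n_\tau(k)&\chi_\tau(k)\\[2pt]
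\overline{\chi_\tau(k)}&n_\tau(k-\pi)\end{pmatrix},\qquad
\chi_\tau(k)=z_\tau(k)\,\overline{z_\tau(k-\pi)}\,\chi(k).
\end{equation}
If $0<C_k(\tau)<1$, the EH of the pair converges to \eqref{eq:KGGE} with $C_A$
replaced by $C_k$ and the sites replaced by the two modes.
\end{theorem}
\begin{proof}
At fixed $\ell$, the operators $b_\pm^\dagger=\psi_+(f_\pm)$ are multiples of packets.
By Theorem~\ref{th:main}, the moments of $\rho_{k,\ell}(\tau/\gamma)$ converge to those
of $b_\pm$ under $\mu_\tau$. These obey Wick's theorem, since \eqref{eq:mu} has no
higher cumulants here. Anomalous correlators vanish, and \eqref{eq:twosite} gives
\[
\mu_\tau(b_s^\dagger b_{s'})=\int_p\hat f_s(p)\Big[n_\tau(p)\,\overline{\hat f_{s'}(p)}
+\chi_\tau(p)\,\overline{\hat f_{s'}(p-\pi)}\Big].
\]
We have $\hat f_\mp(p-\pi)=\hat f_\pm(p)$. The functions $|\hat f_\pm|^2$ are Fej\'er
kernels concentrating at $k$ and $k-\pi$, so $\int_p|\hat f_+\hat f_-|\to0$ as
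$\ell\to\infty$. Continuity of $n_\tau$ and $\chi_\tau$ gives \eqref{eq:Cpair}. The
last claim follows from the continuity of the logarithm.
\end{proof}

Keeping both modes gives the single-pair form of what Ref.~\cite{TRC} calls the
classical contribution. Tracing out the second mode gives the quantum contribution,
with entanglement energy $\log[(1-n_\tau(k))/n_\tau(k)]$. Both have the same operator
structure as for uniform gain and loss. The dissipator enters only through $n_\tau$
and $z_\tau$.

\section{Examples}\label{sec:ex}
We take $d=1$. For quadratic jump operators and quartic interactions, $\nu=4$ and
$\kappa=1/17$.

\paragraph{Gain and loss.} For $L_1=\sqrt{1-\bar n}\,c_0$ and
$L_2=\sqrt{\bar n}\,c_0^\dagger$ we find $\Gamma^L=1-\bar n$, $\Gamma^G=\bar n$ and
$\lambda=-1/2$. Then $C_k(\tau)=e^{-\tau}C_k(0)+\bar n(1-e^{-\tau})$, which is the
dressing of Ref.~\cite{TRC}.

\paragraph{Dephasing.} For $L=c_0^\dagger c_0$ the rates and $\lambda$ are the same as
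above, with $\bar n$ the conserved density. Dephasing does not preserve Gaussianity,
and does not keep its form in terms of fluid-cell modes. Its limiting EHs
nevertheless coincide with those of gain and loss.

\paragraph{Two-body losses.} For $L=c_0c_1$ we have $R_k=c_1-e^{ik}c_0$ and $S_k=0$,
so
\begin{equation}
\partial_\tau n_\tau(k)=-2n_\tau(k)\int_p[1-\cos(k-p)]\,n_\tau(p).
\end{equation}
This equation was obtained from the t-GGE ansatz in Ref.~\cite{perfetto}, and
Theorem~\ref{th:gge} proves it. For the N\'eel state, $n_\tau=1/(2+2\tau)$. For every
finite $A$ and $\tau>0$ we therefore have
\begin{equation}
K_A(\tau/\gamma)=\log(1+2\tau)\sum_{x\in A}c_x^\dagger c_x+\text{const}
+O_{A,\tau}(\gamma^{1/17}).
\end{equation}
If we add the pump $L_2=c_0^\dagger$, then $n_\tau=1/2$ at all times and
$\Gamma^L=\Gamma^G=1$. The limiting EH of any finite subsystem is a constant, but the
pairs still evolve. Indeed $|\chi_\tau|=e^{-2\tau}/2$, so their single-particle
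entanglement energies are $\pm\log\coth\tau$.

\paragraph{Interactions.} The rates \eqref{eq:rates} do not contain $V$. An
interaction of strength $\gamma$ therefore changes only the phase of $z_\tau$. Without
jump operators $n_\tau=n_0$, and Theorem~\ref{th:gge} establishes a prethermal GGE up
to times of order $\gamma^{-1}\log(1/\gamma)$.

\section{Conclusions}\label{sec:concl}
We have proved that the t-GGE is exact in the weak-dissipation limit for
tight-binding fermions with any local, translation-invariant Lindbladian
perturbation. The result holds in infinite volume, in every dimension and at every
rescaled time, for a broad class of periodic clustering initial states. The two
properties used in Ref.~\cite{TRC}, Gaussian evolution and a simple coarse-grained
dissipator, need not be assumed. Both emerge from the free dynamics, with gain and
loss rates fixed self-consistently.

Some questions remain. We do not expect the exponent $\kappa$ to be optimal. Our
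constants depend on the degree of the observable, so we control finite subsystems and
individual pairs. We have not shown that the EH of a region of size proportional to
$t$ is the sum of the pair contributions. Finally, the proof does not cover jump
operators with Jordan--Wigner strings, such as the hard-core boson losses of
Ref.~\cite{lumia}, or interacting integrable Hamiltonians.

\appendix
\section{Infinite-volume dynamics and norm bounds}\label{app:norm}
\paragraph{The dynamics.} The Lieb--Robinson argument of Ref.~\cite{NVZ} applies to
the even fermion algebra as follows. Write $\mathcal L=\sum_x\mathcal L_x$ as a sum of
local Lindblad generators. Each $\mathcal L_x$ annihilates even operators supported
far from $x$. It also commutes with $\mathcal L_y$ for distant $y$, since the signs
from odd jump operators appear in pairs.

Let $X$ be local and even, let $\Phi_t'$ be the evolution generated by finitely many
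$\mathcal L_y$, and set $u_x(t)=\|\mathcal L_x\Phi'_tX\|$. The terms distant from $x$
generate contractions, so
\[
u_x(t)\le\|\mathcal L_xX\|+C\sum_{|y-x|\le C}\int_0^tu_y(r)\,dr .
\]
Iteration bounds $u_x$ by a summable function of $x$, uniformly in the volume and for
bounded $t$. By Duhamel's formula, $\Phi'_tX$ converges as the volume grows. The limit
is a translation-covariant, strongly continuous semigroup of unital completely
positive maps.

Its generator is closed, and $\|\mathcal LM\|\le C$ on even monomials of bounded
degree. The domain therefore contains all absolutely summable combinations of such
monomials. This class contains the words and is preserved by $\alpha_t$ and $\D$,
which justifies the Duhamel expansions \eqref{eq:dyson1} and \eqref{eq:dyson2}.

\paragraph{Proof of Lemma~\ref{lem:norm}.}
(a) We use a standard anticommutator estimate. Let $Y=\sum_xw(x)\theta_xM$ and
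$m=\deg M$. The operators $\theta_xM^\dagger$ and $\theta_yM$ anticommute unless their
supports meet, which happens for at most $m^2$ values of $x-y$. Hence
$\|Y\|^2\le\|\{Y^\dagger,Y\}\|\le2m^2\|w\|_2^2$.

(b) Call $\sum_xw(x)\theta_xM$, with $w\in\ell^1$, a \emph{block} if either
$\|w\|_1\le1$, or $M$ is odd and $\|w\|_2\le1$. Packets are blocks, and every block has
norm at most $C$ by (a). We claim that $\D$ maps an even product of blocks to a bounded
combination of products of blocks.

Move $P_x$ through the product as in \eqref{eq:exp}. Up to a sign, each term consists
of the untouched blocks followed by
\[
\sum_{y_1,\dots,y_m}\sum_xw_1(x+y_1)\cdots w_m(x+y_m)\,
\theta_x\big([\cdots[P,\theta_{y_1}M_1\},\dots,\theta_{y_m}M_m\}\,Q\big),\qquad m\ge1 .
\]
The graded commutator of monomials with disjoint supports vanishes. The number of
contributing tuples $(y_1,\dots,y_m)$ is thus bounded in terms of the degrees alone.
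For $m=1$ the weight is a translate of $w_1$, and the parity is that of $M_1$. For
$m\ge2$ the weight has $\ell^1$ norm at most $1$ by the Cauchy--Schwarz inequality.
This proves the claim, and in particular $\|\D W\|\le C$. For packets the same formula
gives
\begin{equation}\label{eq:D3}
\|D_m(\psi_s(f),\phi_2,\dots,\phi_m)\|\le C\|f\|_\infty,\qquad m\ge3 .
\end{equation}

Each term of $\D W$ is a product of packets and of one block of degree at most
$\nu-1$. Under $\alpha_r$ the packets remain packets. The last block becomes a
combination of blocks of the same degree, whose coefficients have absolute sum at most
$\|G_r\|_1^{\nu-1}$. Applying the claim again and using \eqref{eq:G} proves the second
bound.\qed

\section{Derivation of the averaging estimate}\label{app:av}
Here we prove Lemma~\ref{lem:av}. We write $\eta=\eta(\omega,n)$ and
$X(x,r)=\alpha_r\theta_xX$. For a packet $\psi_s(f)$ we set $f_r=G_{-sr}*f$.

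\subsection{Velocity averaging}
Let $E$ be a bounded combination of even monomials of degree at most $\nu$, and let
$s'=\pm$. If $s'=s$, assume also that $\sigma_n(E)=0$. Define
\begin{equation}
F_{s'}[E](z)=\av{r}\sum_xG_{s'r}(z-x)\,f_r(x)\,E(x,r),\qquad z\in\Z^d .
\end{equation}
We claim that
\begin{equation}\label{eq:va}
\sum_z\|F_{s'}[E](z)\|_\omega^2\le C(\eta+\zeta)^2 .
\end{equation}

We work in the GNS representation of $\omega$, with cyclic vector $\Omega$. Since
$\omega$ is translation invariant, $(\theta_xX)\Omega=e^{i\mathsf Px}X\Omega$, where
$\mathsf P$ is a vector of commuting self-adjoint operators. Put
$v_r=(\alpha_rE)\Omega$. The Fourier transform of $z\mapsto F_{s'}[E](z)\Omega$ is
\[
\hat f(k-\mathsf P)\av{r}e^{ir\Theta(k,\mathsf P)}v_r,\qquad
\Theta(k,p)=s'\varepsilon(k)-s\varepsilon(k-p).
\]
As $|\hat f|\le1$, the left side of \eqref{eq:va} is at most
\begin{equation}\label{eq:Q}
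\mathcal Q(v)^2:=\int_k\Big\|\av{r}e^{ir\Theta(k,\mathsf P)}v_r\Big\|^2
=\av{r}\av{r'}\langle v_{r'},\mathcal K_{r-r'}(\mathsf P)\,v_r\rangle ,
\end{equation}
where $\mathcal K_t(p)=\int_ke^{it\Theta(k,p)}$. The functional $\mathcal Q$ is a
seminorm, and $\mathcal Q(v)\le\sup_r\|v_r\|$.

Let $p^*=0$ if $s'=s$, and $p^*=\bpi$ otherwise. Define
\[
a(p)=\Delta^{-d}\sum_{y\in\Lambda}e^{i(p-p^*)y},\qquad
\varrho(p)=\max_i\big|\sin\tfrac{p_i-p_i^*}2\big| ,
\]
and split $v_r=a(\mathsf P)v_r+(1-a(\mathsf P))v_r$.

The first part is $(\alpha_r\mathcal A_{p^*}E)\Omega$. In both cases
$\mathcal A_{p^*}E=\mathcal A_{p^*}(E-\sigma_n(E))$, so this part has norm at most
$C\eta$.

For the second part, $|1-a(p)|\le C\min\{1,\Delta\varrho(p)\}$. Equation
\eqref{eq:bessel} at $x=0$ gives $|\mathcal K_t(p)|\le(|t|\varrho(p))^{-1/2}$.
Therefore
\[
|1-a(p)|^2\,|\mathcal K_t(p)|\le C(\Delta/|t|)^{1/2}
\]
for all $p$. The last expression in \eqref{eq:Q} then gives
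$\mathcal Q((1-a(\mathsf P))v)^2\le C(\Delta/T)^{1/2}\le C\zeta^2$. The triangle
inequality proves \eqref{eq:va}.

\subsection{The terms of the expansion}
By \eqref{eq:exp} and (P1),
\[
\D_TW-\tD_nW=\sum_{I\neq\emptyset}\sgn(I)\,W_{\setminus I}\,Y_I,\qquad
Y_I=\av{r}\alpha_r\big(D_{|I|}-\tDm_{|I|}\big)(\alpha_{-r}\phi_I).
\]
Since $\|W_{\setminus I}\|\le1$, it is enough to show that
$\|Y_I\|_\omega\le C(\eta+\zeta)$. Let $\psi_s(f)$ be the first packet in $\phi_I$.

\paragraph{Three or more packets.} By \eqref{eq:D3},
$\|Y_I\|\le C\av{r}\|f_r\|_\infty$. We use the usual duality argument for Strichartz
estimates. Choose measurably sites $x_r$ and phases $\vartheta_r$ with
$\|f_r\|_\infty=\bar\vartheta_rf_r(x_r)$. Then
\[
\av{r}\|f_r\|_\infty=\Big\langle\av{r}\vartheta_r\,G_{sr}(\cdot-x_r),\,f\Big\rangle
\le\Big(\av{r}\av{r'}\|G_{r-r'}\|_\infty\Big)^{1/2}.
\]
By \eqref{eq:G} this is at most $CT^{-1/6}=C\zeta$.

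\paragraph{Two packets.} Let the second packet be $\psi_{s'}(g)$. We insert
$(G_{-s'r}*g)(x+y)=\sum_zg(z+y)G_{-s'r}(z-x)$ in \eqref{eq:D12} and obtain
\[
Y_I=\sum_{y,z}g(z+y)\,
F_{-s'}\big[E_y^{ss'}-\delta_{s,-s'}\,\sigma_n(E_y^{ss'})\big](z).
\]
The mean is subtracted exactly when \eqref{eq:va} requires it, and the sum over $y$ is
finite. The Cauchy--Schwarz inequality in $z$ gives the bound.

\paragraph{One packet.} Here
\[
Y_I=\av{r}\sum_xf_r(x)\,B(x,r),\qquad B=B^s-\tDm_1\psi_{0,s}.
\]
The polynomial $B$ is odd, and $\sigma_n(\partial_{y,s}B)=0$ for every $y$ by
\eqref{eq:tilde}. We use
$\|Y_I\|_\omega^2\le\omega(\{Y_I^\dagger,Y_I\})$, that is,
\begin{equation}\label{eq:anti}
\|Y_I\|_\omega^2\le\av{r}\av{r'}\sum_{x,x'}\overline{f_{r'}(x')}\,f_r(x)\;
\omega\big(\{B(x',r')^\dagger,B(x,r)\}\big).
\end{equation}
Expand $B$ in monomials. In the product $B(x,r)B(x',r')^\dagger$, move all the fields
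of the second factor to the left. The result is a finite sum over sets of
contractions, that is, anticommutators between a field of the first factor and a field
of the second. Each contraction equals
\begin{equation}\label{eq:contr}
\{\psi_{y',s''}(x',r')^\dagger,\psi_{y,s'}(x,r)\}
=\delta_{s',s''}\sum_z\overline{G_{s'r'}(z-x'-y')}\,G_{s'r}(z-x-y),
\end{equation}
and has modulus at most $|G_{r-r'}(x-x'+y-y')|$. The term without contractions cancels
in the anticommutator, because $B$ is odd.

Consider the terms with \emph{one contraction}. Contracting the fields in positions
$i$ and $i'$ of two odd monomials produces the sign $(-1)^{i+i'}$. These terms
therefore add up to
\[
\sum_{y,y',s',s''}\{\psi_{y',s''}(x',r')^\dagger,\psi_{y,s'}(x,r)\}\;
(\partial_{y',s''}B)(x',r')^\dagger\,(\partial_{y,s'}B)(x,r).
\]
By \eqref{eq:contr}, their contribution to \eqref{eq:anti} is a sum of squares,
\[
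\sum_{s'}\sum_z\Big\|\sum_yF_{s'}[\partial_{y,s'}B](z-y)\Big\|_\omega^2 .
\]
The sum over $y$ is finite, so this is at most $C(\eta+\zeta)^2$ by \eqref{eq:va}.

A term with \emph{two contractions} contributes to \eqref{eq:anti} a kernel in
$(x,x')$ bounded by
\[
C\,|G_{r-r'}(x-x'+y_1)|\,|G_{r-r'}(x-x'+y_2)|\;\big|\omega\big(M'(x',r')M(x,r)\big)\big|,
\]
where $y_1,y_2$ are fixed and $M,M'$ are odd monomials. By Lemma~\ref{lem:norm}(a) and
duality, the last factor has $\ell^2$ norm at most $C$ as a function of $x$, and also
as a function of $x'$. The row and column sums of the kernel are thus at most
$C\|G_{r-r'}\|_\infty\|G_{r-r'}\|_2\le C|r-r'|^{-1/3}$.

For \emph{three or more contractions}, we bound the expectation by a constant. The row
and column sums are at most
$C\|G_{r-r'}\|_\infty\|G_{r-r'}\|_2^2\le C|r-r'|^{-1/3}$.

By Schur's test and $\|f_r\|_2\le1$, the terms with at least two contractions
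contribute at most $CT^{-1/3}=C\zeta^2$ to \eqref{eq:anti}. Hence
$\|Y_I\|_\omega\le C(\eta+\zeta)$, which completes the proof of
Lemma~\ref{lem:av}.\qed

\end{document}
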